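\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=1.42in, bottom=1.42in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\vmin}{v^-_\lozenge}
\newcommand{\vplus}{v^+_\lozenge}
\setlist{itemsep=0pt,topsep=5pt}

\title{A Short Proof of the Density of Real Zeros\\ of the Tutte Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The real zeros of the Tutte polynomials of graphs are known, by a theorem of Ok and Perrett, to be dense in all but one of the regions predicted by Jackson and Sokal. We give a short and self-contained proof of this theorem. The zeros come from the intermediate value theorem, the constant $32/27$ and the boundary curves come from one inequality for an infimum, and the gadgets that are not series-parallel come from one minimal counterexample argument. The proof also shows that density in the remaining region is equivalent to a statement about the signs of flow polynomials.
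\end{abstract}

\section{Introduction}

Graphs in this article are finite, and loops and parallel edges are permitted. For a graph $G=(V,E)$ and a set $A\subseteq E$, write $k(A)$ for the number of components of $(V,A)$. By the \emph{Tutte polynomial} of $G$ we mean
\begin{equation}\label{eq:Z}
Z_G(q,v)=\sum_{A\subseteq E}q^{k(A)}v^{|A|}.
\end{equation}
Up to a simple prefactor this is the classical polynomial $T_G(x,y)$, where
\[
x=1+\frac qv\qquad\text{and}\qquad y=1+v.
\]
The letters $x$ and $y$ keep this meaning throughout. A \emph{zero} is a point $(q,v)\in\mathbb R^2$ at which $Z_G$ vanishes for at least one graph $G$.

On the line $v=-1$, the sum~\eqref{eq:Z} is the chromatic polynomial, and here the picture is complete. Jackson~\cite{Jac} proved that no loopless graph has a chromatic root in $(1,32/27]$, while Thomassen~\cite{Tho} proved that chromatic roots are dense to the right of this interval. If complex roots are admitted, then they are dense everywhere, by a theorem of Sokal~\cite{SokDense}.

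Jackson and Sokal~\cite{JS} extended the zero-free intervals of the chromatic polynomial to regions of the $(q,v)$ plane, and made a prediction about where the zeros accumulate. For $0<q<32/27$, let $\vplus=\vplus(q)$ be the middle one of the three real roots of $v^3-2qv-q^2$, and put $\vmin=q/\vplus$. Both functions extend continuously to $q=32/27$. Consider the following regions.
\begin{enumerate}[label=(\alph*)]
\item $q<0$ and $v<-2$.
\item $q<0$ and $0<v<-q/2$.
\item $0<q\le 32/27$ and $v<\vmin$.
\item $0<q\le 32/27$ and $\vplus<v<0$.
\item $32/27<q<4$ and $v<0$.
\item $q>4$ and $-q<v<0$.
\end{enumerate}

\begin{conjecture}[Jackson and Sokal~\cite{JS}]\label{conj:JS}
The set of zeros is dense in regions \emph{(a)--(d)}, and in the whole quadrant given by $q>32/27$ and $v<0$.
\end{conjecture}

Ok and Perrett settled everything except the part where $q>4$ and $v<-q$. Our purpose is to give a simpler proof of their result.

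\begin{theorem}[Ok and Perrett~\cite{OP}]\label{thm:main}
The set of zeros is dense in each of the regions \emph{(a)--(f)}.
\end{theorem}

The proof in~\cite{OP} sorts two-terminal graphs into four types and divides the plane into fifteen regions, six of which are reached by planar duality. It quotes an approximation lemma from~\cite{Tho}, and takes its harder constructions from Goldberg and Jerrum~\cite[Lemmas 12, 18 and 23]{GJ} and from Jackson and Sokal~\cite[Lemma 8.5]{JS}.

We keep the underlying plan, due to Thomassen, of placing many copies of two graphs in parallel, but we need neither planar duality nor any of these lemmas. There are three main changes. First, one of the two graphs is always a single edge, which reduces the approximation step to a change of sign (Lemma~\ref{lem:zero}). Second, one extremal argument treats all points with $-2<v<0$ together (Lemma~\ref{lem:large}). Third, we read off the harder constructions from a smallest graph whose Tutte polynomial has the wrong sign (Lemma~\ref{lem:sign}). The only facts we use about particular graphs are the chromatic polynomial of $K_n$ and the flow polynomials of $K_4$ and the Petersen graph.

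\section{Effective Weights}

This section collects the standard series and parallel rules, with proofs; see~\cite{SokSurvey} for background. A \emph{gadget} is a loopless graph $F$ with two distinct marked vertices, its \emph{terminals}. The terminals may be adjacent. Let $F^\circ$ be the graph obtained by identifying them. Say that $A\subseteq E(F)$ is \emph{joining} if it contains a path between the terminals, and define the polynomials
\[
C_F=\sum_{A\text{ joining}}q^{k(A)-1}v^{|A|},\qquad
D_F=\sum_{A\text{ not joining}}q^{k(A)-2}v^{|A|}.
\]
The \emph{effective weight} of $F$ is the rational function $v_F=C_F/D_F$. We put $y_F=1+v_F$ and, if $F$ is connected, $x_F=1+q/v_F$. For a single edge we have $D_F=1$, and $v_F,x_F,y_F$ are just $v,x,y$. Directly from the definitions,
\begin{equation}\label{eq:ZF}
Z_F=q(C_F+qD_F)=qD_F\,(q-1+y_F),\qquad Z_{F^\circ}=q(C_F+D_F)=qD_F\,y_F.
\end{equation}

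Two gadgets are put \emph{in parallel} by identifying their terminals in pairs. They are put \emph{in series} by identifying one terminal of each, the other two becoming the new terminals.

\begin{lemma}\label{lem:rules}
Let $F$ and $H$ be gadgets.
\begin{enumerate}[label=(\roman*)]
\item If $G$ consists of $F$ and $H$ in parallel, then $D_G=D_FD_H$ and $y_G=y_Fy_H$.
\item If $F$ and $H$ are connected and $G$ consists of $F$ and $H$ in series, then $x_G=x_Fx_H$.
\item If $d$ edges of $F$ join its terminals and $v$ is fixed, then $y_F\to y^d$ as $q\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
When two graphs are glued at one vertex, $k(A)-1$ is additive, so $Z/q$ is multiplicative.

(i) A set is non-joining in $G$ exactly when both of its parts are, and then $k(A)-2$ is additive. So $D$ is multiplicative. So is $C+D$, by~\eqref{eq:ZF}, because $G^\circ$ consists of $F^\circ$ and $H^\circ$ glued at a vertex. Hence $y_G=(C_G+D_G)/D_G=y_Fy_H$.

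(ii) A set is joining in $G$ exactly when both of its parts are, so $C$ is multiplicative. So is $C+qD$, by~\eqref{eq:ZF}. Hence $x_G=(C_G+qD_G)/C_G=x_Fx_H$.

(iii) Let $F$ have $n$ vertices. As a polynomial in $q$, $D_F$ is monic of degree $n-2$, and $C_F$ has degree at most $n-2$. The coefficient of $q^{n-2}$ in $C_F$ comes from the non-empty sets of edges between the terminals, and so equals $(1+v)^d-1$.
\end{proof}

To avoid degenerate cases, we work at \emph{generic} points, meaning those at which no non-zero polynomial in $\mathbb Q[q,v]$ vanishes. Such points are dense in the plane. The polynomials $Z_G$ and $D_F$, and $C_F$ for connected $F$, are non-empty sums of monomials, so they do not vanish at a generic point. At such a point, therefore, $y_F$ is finite and non-zero by~\eqref{eq:ZF}, and so is $v_F$ when $F$ is connected. Moreover $q$ and $v$ are irrational and $v\ne-q$.

\section{Strategy}

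All of our zeros are supplied by the next lemma, a simplified form of the method of~\cite{Tho} and~\cite{OP}.

\begin{lemma}\label{lem:zero}
Suppose that there are gadgets $F$ and $H$ such that, at a generic point $(q_0,v)$,
\begin{enumerate}[label=(\Alph*)]
\item $1$ lies strictly between $|y|$ and $|y_F|$, and
\item $(q-1)\,y_H<0$.
\end{enumerate}
Then every neighbourhood of $(q_0,v)$ contains a zero.
\end{lemma}

\begin{proof}
Keep $v$ fixed. Let $I$ be an arbitrarily short open interval around $q_0$ on which $D_F$, $D_H$ and $y_F$ do not vanish and (A) and (B) still hold. By (A), the continuous function
\[
\theta(q)=-\frac{\log|y_F|}{\log|y|}
\]
is positive on $I$. If it were constant, then the rational function $y_F$ would be constant in $q$, and Lemma~\ref{lem:rules}(iii) would give $y_F=y^d$ and $\theta=-d\le0$. So we may choose even positive integers $s$ and $t$ such that $s/t$ lies strictly between two values of $\theta$. The function $h=y^sy_F^t=|y|^{s-t\theta}$ then satisfies $0<h(q_1)<1<h(q_2)$ for some $q_1,q_2\in I$.

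Let $G$ consist of $H$, $Ns$ single edges and $Nt$ copies of $F$, all in parallel. By~\eqref{eq:ZF} and Lemma~\ref{lem:rules}(i),
\[
Z_G=qD_HD_F^{Nt}\,\bigl(q-1+h^Ny_H\bigr).
\]
For large $N$, the last factor has the sign of $q-1$ at $q_1$ and the sign of $y_H$ at $q_2$. By (B), the functions $q-1$ and $y_H$ have constant and opposite signs on $I$. Hence this factor vanishes somewhere between $q_1$ and $q_2$.
\end{proof}

\section{Finding the Gadgets}

It remains to satisfy (A) and (B). We start with the case $|y|<1$, in which any gadget of positive effective weight satisfies (A).

Let $g(u)=u^2(u+2)$. On the negative axis, $g$ increases to its maximum value $g(-4/3)=32/27$ and then decreases to $0$. For $0<q<32/27$, the equation $g(u)=q$ thus has three roots $u_1<u_2<0<u_3$. The substitution $v=q/u$ turns $v^3-2qv-q^2=0$ into this same equation, so the roots of that cubic are $q/u_2<q/u_1<q/u_3$. Therefore $\vmin=u_1$, and
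\begin{equation}\label{eq:cubic}
u<0\ \text{ and }\ g(u)\ge q>0\qquad\Longrightarrow\qquad q\le 32/27\ \text{ and }\ u\ge\vmin(q).
\end{equation}

The following proof uses the map $u\mapsto q/(u(u+2))$, whose second iterate is conjugate to the diamond map of Jackson and Sokal~\cite{JS}. The idea of following $x_F$ and $y_F$ side by side also appears in the work of Bencs, Huijben and Regts~\cite{BHR} on complex chromatic roots.

\begin{lemma}\label{lem:large}
Let $(q,v)$ be generic, with $q>0$ and $v<0$. If no gadget has $v_F>0$, then $q\le32/27$ and $\vmin\le v\le\vplus$.
\end{lemma}

\begin{proof}
Let $S$ be the set of all the numbers $v_F$ and $q/v_F$, where $F$ is a connected gadget. By hypothesis they are all negative. The set $S$ is closed under $u\mapsto q/u$. It is also closed under $u\mapsto(1+u)^2-1=u(u+2)$: take two copies of $F$ in parallel if $u=v_F$, and in series if $u=q/v_F$. In particular, every $u\in S$ has $u(u+2)<0$, so $\mu=\inf S$ lies in $[-2,0)$.

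For each $u\in S$ we have $q/(u(u+2))\ge\mu$, that is, $q\le\mu\,u(u+2)$. Letting $u\to\mu$ gives
\[
q\le\mu^2(\mu+2).
\]
By~\eqref{eq:cubic}, $q\le32/27$ and $\mu\ge\vmin$. As $v$ and $q/v$ belong to $S$, we get $v\ge\vmin$ and $q/v\ge\vmin$. The second inequality says that $v\le\vplus$.
\end{proof}

When $|y|>1$, condition (A) asks for $-2<v_F<0$. Usually a series connection is enough. The constructions in the next lemma are used in~\cite{GJ,OP}.

\begin{lemma}\label{lem:small}
At a generic point, some gadget has $-2<v_F<0$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $q<0$ and $|x|>1$.
\item $0<q<2$ and $v<-2$.
\item $-q<v<-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rules}(ii), a path with $\ell$ edges has effective weight $q/(x^\ell-1)$. Let $\ell\to\infty$ through even values. In case (i) this weight tends to $0$ from below. In case (ii) we have $0<x<1$, and it tends to $-q$.

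In case (iii) we have $x<0$. A double edge $K$ has $v_K=v(v+2)>0$, so $x_K>1$. One edge in series with $\ell$ copies of $K$ has effective weight $q/(xx_K^\ell-1)$, which tends to $0$ from below.
\end{proof}

Our last lemma involves the \emph{flow polynomial}
\begin{equation}\label{eq:flow}
\Phi_G(q)=q^{|E|-|V|}\sum_{B\subseteq E}(-1)^{|B|}q^{k(E\setminus B)-|B|},
\end{equation}
which counts nowhere-zero $\mathbb Z_q$-flows when $q$ is a positive integer. For $K_4$ and the Petersen graph $P$ it is well known (see~\cite[Section 1]{JaSa} for $P$) that
\begin{equation}\label{eq:examples}
\Phi_{K_4}=(q-1)(q-2)(q-3),\qquad \Phi_P=(q-1)(q-2)(q-3)(q-4)(q^2-5q+10).
\end{equation}
These are easy to check by hand. The linear factors record that $K_4$ has no nowhere-zero $3$-flow and $P$ has no nowhere-zero $4$-flow. The quadratic factor is determined by the leading terms $q^6-15q^5+\bigl(\binom{15}{2}-10\bigr)q^4$ of~\eqref{eq:flow}, which arise because $P$ is $3$-edge-connected and has exactly ten $3$-edge cuts.

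Complete graphs and the Petersen graph were used for the same purposes by Goldberg and Jerrum~\cite{GJ}, and negative values of chromatic polynomials are exploited in a similar spirit by Perrett and Thomassen~\cite{PT}. Here we need only the sign of one evaluation.

\begin{lemma}\label{lem:sign}
Let $(q,v)$ be generic, with $q>1$.
\begin{enumerate}[label=(\roman*)]
\item If $-1<v<0$, then some gadget has $y_F<0$.
\item If $v<-q$ and $\Phi_J(q)<0$ for some graph $J$, then some gadget has $0<y_F<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a graph $G$ \emph{bad} if $Z_G(q,v)/y^{|E(G)|}<0$. We first show that bad graphs exist.

In case (i) we have $0<y<1$. Let $n=\lceil q\rceil+1$, and replace every edge of $K_n$ by $\ell$ parallel edges. The non-empty subsets of such a bundle have total weight $y^\ell-1$, so the new graph has Tutte polynomial $Z_{K_n}(q,y^\ell-1)$. As $\ell\to\infty$, this tends to $q(q-1)\cdots(q-n+1)$, in which only the last factor is negative. So the graph is bad for large $\ell$.

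In case (ii) we have $0<x<1$. Obtain $J_\ell$ from $J=(V,E)$ by replacing every edge by a path with $\ell$ edges. Omitting $j\ge1$ edges of one path has the effect of omitting the original edge and creating $j-1$ extra components. Since $\sum_{j\ge1}\binom{\ell}{j}q^{j-1}v^{-j}=(x^\ell-1)/q$, it follows that
\begin{equation}\label{eq:subdivide}
\frac{Z_{J_\ell}(q,v)}{v^{\ell|E|}}=\sum_{B\subseteq E}q^{k(E\setminus B)}\Bigl(\frac{x^\ell-1}{q}\Bigr)^{|B|}.
\end{equation}
As $\ell\to\infty$, this tends to $q^{|V|-|E|}\Phi_J(q)<0$. Both $v$ and $y$ are negative, so $J_\ell$ is bad for large $\ell$.

In either case, let $G$ be a bad graph whose number $m$ of edges is as small as possible. Then $m\ge1$ because $q>0$, and $G$ has no loop because a loop just multiplies $Z_G$ by $y$. So $G$ consists of a single edge in parallel with a gadget $F$. The graph $F^\circ$ has $m-1$ edges and is therefore not bad. By~\eqref{eq:ZF} and Lemma~\ref{lem:rules}(i),
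\[
0>\frac{Z_G/y^m}{Z_{F^\circ}/y^{m-1}}=\frac{q-1+yy_F}{yy_F}.
\]
As $q>1$, this means that $1-q<yy_F<0$. In case (i) we have $y>0$, so $y_F<0$. In case (ii) we have $y<1-q$, so $0<y_F<1$.
\end{proof}

The theorem now follows by assembling the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each region lies in the closure of its interior. So it is enough to find gadgets $F$ and $H$ as in Lemma~\ref{lem:zero} at each generic point $(q,v)$ of regions (a)--(f).

We first find $F$. If $|y|<1$, then the point lies in one of (c)--(f), and Lemma~\ref{lem:large} gives a gadget with $y_F>1$. Suppose that $|y|>1$, so that we need $|y_F|<1$. In regions (a) and (b) we have $x>1$ and $x<-1$ respectively, and Lemma~\ref{lem:small}(i) applies. In the other regions $q>0$ and $v<-2$, and Lemma~\ref{lem:small}(ii) or (iii) applies unless $2<q<4$ and $v<-q$. In that case Lemma~\ref{lem:sign}(ii) applies, since by~\eqref{eq:examples} $\Phi_{K_4}$ is negative on $(2,3)$ and $\Phi_P$ is negative on $(3,4)$.

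We now find $H$. If $q<1$, take a double edge, for which $y_H=y^2>0$. If $q>1$, then $v<0$. Take a single edge if $v<-1$, and the gadget from Lemma~\ref{lem:sign}(i) if $-1<v<0$.
\end{proof}

We close with the part of Conjecture~\ref{conj:JS} that Theorem~\ref{thm:main} does not cover. Ok and Perrett~\cite{OP}, following~\cite{GJ}, pointed out that flow polynomials of opposite signs would yield zeros there. In fact negative values of flow polynomials are also necessary.

\begin{proposition}\label{prop:rest}
Let $Q$ be the set of $q>4$ at which some flow polynomial is negative. A point with $q>4$ and $v<-q$ lies in the closure of the set of zeros if and only if $q$ lies in the closure of $Q$.
\end{proposition}

\begin{proof}
The set $Q$ is open. At a generic point with $q\in Q$ and $v<-q$, Lemma~\ref{lem:zero} applies, with $F$ from Lemma~\ref{lem:sign}(ii) and $H$ a single edge. This proves sufficiency.

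For necessity, put $\ell=1$ in~\eqref{eq:subdivide} and expand in powers of $x$. For every graph $G=(V,E)$, this gives the familiar identity
\[
\frac{Z_G(q,v)}{v^{|E|}}=q^{|V|-|E|}\sum_{B\subseteq E}x^{|B|}\,\Phi_{G-B}(q).
\]
Let $q>4$ and $v<-q$, so that $x>0$. If $q\notin Q$, then no term is negative and the term with $B=E$ is positive. Hence every zero in this open region has $q\in Q$.
\end{proof}

Conjecture~\ref{conj:JS} is therefore equivalent to the density of $Q$ in $(4,\infty)$, which we do not decide. Jacobsen and Salas~\cite{JaSa} conjectured that $\Phi_G(q)>0$ for all bridgeless graphs $G$ and all $q\ge6$. Since a bridge makes $\Phi_G$ vanish identically, this would give $Q\subseteq(4,6)$. So at most one of the two conjectures is true.

\begin{thebibliography}{10}

\bibitem{BHR}
F.~Bencs, J.~Huijben and G.~Regts.
On the location of chromatic zeros of series-parallel graphs.
\emph{Electron. J. Combin.} 30(3) (2023), P3.2.

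\bibitem{GJ}
L.~A. Goldberg and M.~Jerrum.
The complexity of computing the sign of the Tutte polynomial.
\emph{SIAM J. Comput.} 43 (2014), 1921--1952.

\bibitem{Jac}
B.~Jackson.
A zero-free interval for chromatic polynomials of graphs.
\emph{Combin. Probab. Comput.} 2 (1993), 325--336.

\bibitem{JS}
B.~Jackson and A.~D. Sokal.
Zero-free regions for multivariate Tutte polynomials (alias Potts-model partition functions) of graphs and matroids.
\emph{J. Combin. Theory Ser. B} 99 (2009), 869--903.

\bibitem{JaSa}
J.~L. Jacobsen and J.~Salas.
Is the five-flow conjecture almost false?
\emph{J. Combin. Theory Ser. B} 103 (2013), 532--565.

\bibitem{OP}
S.~Ok and T.~J. Perrett.
Density of zeros of the Tutte polynomial. arXiv:1608.08747 (2016).
Published as: Density of real zeros of the Tutte polynomial,
\emph{Combin. Probab. Comput.} 27 (2018). We refer to the arXiv version.

\bibitem{PT}
T.~J. Perrett and C.~Thomassen.
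Density of chromatic roots in minor-closed graph families.
\emph{Combin. Probab. Comput.} 27 (2018).

\bibitem{SokDense}
A.~D. Sokal.
Chromatic roots are dense in the whole complex plane.
\emph{Combin. Probab. Comput.} 13 (2004), 221--261.

\bibitem{SokSurvey}
A.~D. Sokal.
The multivariate Tutte polynomial (alias Potts model) for graphs and matroids.
In \emph{Surveys in Combinatorics 2005}, Cambridge University Press, 2005, 173--226.

\bibitem{Tho}
C.~Thomassen.
The zero-free intervals for chromatic polynomials of graphs.
\emph{Combin. Probab. Comput.} 6 (1997), 497--506.

\end{thebibliography}
\end{document}
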